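\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\del}{\partial}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Constant Poisson brackets for semisimple cohomological field theories}
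\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all semisimple cohomological field theories, of any rank, whose Dubrovin-Zhang hierarchy has a Poisson bracket with constant coefficients. In rank one, the answer was conjectured by Dubrovin-Liu-Yang-Zhang and proved by Blot-Carlet-Makris-Shadrin. We show that there are exactly seven further indecomposable families, all of rank at most four: Witten's $r$-spin classes for $r=3,4,5$, and the equivariant Gromov-Witten theories of $[\C/\Z_2]$ and of the projective lines with at most two orbifold points of order two. The proof recovers a rational spectral curve from the genus one term of the bracket.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Intersection numbers on the moduli spaces of stable curves $\Mb_{g,n}$ are often governed by integrable equations. The first instance is the Witten-Kontsevich theorem \cite{Wit91,Kon92}, which relates integrals of $\psi$-classes to the Korteweg-de Vries hierarchy. More generally, one may integrate $\psi$-classes against a cohomological field theory (CohFT), such as a product of Hodge classes, Witten's $r$-spin class, or the Gromov-Witten classes of an orbifold. Dubrovin and Zhang \cite{DZ01} attached a Hamiltonian hierarchy to each homogeneous semisimple theory. Buryak-Posthuma-Shadrin \cite{BPS12a,BPS12b} removed the homogeneity assumption, and proved that the equations and the Poisson bracket are polynomial in the derivatives of the fields.

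This hierarchy has distinguished dependent variables, namely second derivatives of the potential of the theory. In these variables the dispersionless bracket has constant coefficients, while its corrections are usually complicated differential polynomials. The corrections can be removed by passing to the double ramification hierarchy \cite{BLS24}, but this changes the dependent variables. It is therefore natural to ask for which CohFTs the bracket is constant to begin with.

Dubrovin-Liu-Yang-Zhang \cite[Example 4.6]{DLYZ16} considered this question in rank one, and conjectured that the answer consists of the triple Hodge classes with a Calabi-Yau condition. Constancy for these classes follows from work of Buryak \cite{Bur15} in the single Hodge case, and from the relation to the fractional Volterra hierarchy \cite{LYZZ21} in general. Recently, Blot-Carlet-Makris-Shadrin \cite{BCMS26} proved the converse, using the equivalence with the double ramification hierarchy. The same classes are also distinguished by KP integrability \cite{Ale21}.

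In higher rank, some examples are known. The bracket is constant for the $r$-spin classes with $r=3,4,5$, see Buryak-Gu\'er\'e \cite{BG16}, and for the non-equivariant Gromov-Witten theory of $\PP^1$, see \cite{DZ04,BR16}. To our knowledge, there has been no classification in any rank above one. The new difficulty is that the genus zero part of the theory is itself unknown: in rank one it is trivial, while in higher rank it depends on arbitrary functions.

\subsection*{Results of this paper}
We answer the question for all semisimple CohFTs, without assuming homogeneity or convergence. A theory has a constant bracket if and only if its indecomposable summands do, and we show that such a summand has rank at most four. Apart from the triple Hodge classes, and up to rescaling and shifting, the summands are the $3$-, $4$-, and $5$-spin classes and the equivariant Gromov-Witten theories of
\[
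[\C/\Z_2]\,,\qquad \PP^1\,,\qquad \PP[2,1]\,,\qquad \PP[2,2]\,.
\]
In contrast to rank one, none of these seven can be deformed by Hodge classes without losing constancy.

The main step uses one coefficient of the bracket, that of $\varepsilon^2\del_x^3$. Its constancy forces a three-term relation on the rotation coefficients of the Frobenius manifold. In rank five or more this relation has no indecomposable solutions. In rank four it is the Pl\"ucker relation for four points on a projective line, and this line turns out to be the spectral curve of the theory. In the other direction, constancy for the orbifold lines follows in all genera by comparing a degree count with torus localisation.

\subsection*{Open questions}
Our argument relies on canonical coordinates and on Teleman's classification, so it does not classify non-semisimple theories. It would also be interesting to know whether the Miura transformation to the double ramification hierarchy is linear for all seven theories. Linearity implies constancy of the bracket, so there are no other indecomposable semisimple candidates of rank above one.

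\subsection*{Outline of the paper}
Section~\ref{sec:pre} collects the results we use on CohFTs, the bracket, and canonical coordinates, and ends with the main theorem, Theorem~\ref{thm:main}. Section~\ref{sec:proof} contains the proof. We show that the seven theories have constant brackets in Section~\ref{sec:exist}. We bound the rank in Section~\ref{sec:genus1}, identify the Frobenius manifold in Section~\ref{sec:curves}, and show that it determines the theory in Section~\ref{sec:higher}.

\subsection*{Notation}
All vector spaces are complex. Repeated Greek indices are summed over, and are raised and lowered by the metric. Sums over Latin indices are always written out. We write $\Lambda(p)=\sum_i\lambda_ip^i$ for the Chern polynomial of the Hodge bundle, and $\ch_l$ for the components of its Chern character. The formal adjoint of a matrix differential operator $L$ is $L^*$.

\section{Prerequisites on cohomological field theories and their brackets}\label{sec:pre}

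In this section, we define the bracket, recall the structure of semisimple theories, and introduce the theories that occur in the classification.

\subsection{Cohomological field theories}

Let $V$ be a vector space of dimension $N$ with a basis $\{e_\alpha\}$, a non-degenerate symmetric form $\eta$, and a vector $\one$. A \emph{CohFT} of rank $N$ \cite{KM94} is a family of $S_n$-equivariant maps $\Omega_{g,n}\colon V^{\otimes n}\to H^*(\Mb_{g,n})$, for $2g-2+n>0$, whose pullbacks along the gluing maps are given by contraction with $\eta^{-1}$. We always require a flat unit: inserting $\one$ is pullback along the forgetful map, and $\Omega_{0,3}(X,Y,\one)=\eta(X,Y)$. The potentials are
\[
\F_g=\sum_n\frac1{n!}\int_{\Mb_{g,n}}\Omega_{g,n}\big(T(\psi_1),\dots,T(\psi_n)\big)\,,\qquad T(\psi)=\sum_{d\ge0}T_d\psi^d\,,\quad T_d=T_d^\alpha e_\alpha\,.
\]
Let $F$ and $G$ be the restrictions of $\F_0$ and $\F_1$ to $T_1=T_2=\dots=0$. The third derivatives of $F$ define a product $\circ$, which makes the formal neighbourhood of $0\in V$ a Frobenius manifold, possibly without Euler field. The CohFT is \emph{semisimple} if this product is semisimple at the origin.

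We use four operations on CohFTs.
\begin{itemize}
\item The \emph{direct sum}. A theory that is not a direct sum of two theories of positive rank is \emph{indecomposable}.
\item The \emph{rescaling} by $\kappa\in\C^\times$, which replaces $(\eta,\Omega_{g,n})$ by $(\kappa^2\eta,\kappa^{2-2g}\Omega_{g,n})$.
\item The \emph{shift} by $\tau\in V$, given by $\sum_m\frac1{m!}\pi_*\Omega_{g,n+m}(\,\cdot\,,\tau^{\otimes m})$, where $\pi$ forgets $m$ points. Here $\tau$ is formal, or such that the sums converge.
\item The theory $\Omega^{[\mu]}$, for $\mu\in\C$, in which the part of complex degree $d$ is multiplied by $\mu^d$.
\end{itemize}

\subsection{The Dubrovin-Zhang bracket}\label{sec:bracket}

Write $\del_{\alpha,0}=\del/\del T_0^\alpha$ and $\del_x=\one^\alpha\del_{\alpha,0}$, and set $v_\alpha=\del_x\del_{\alpha,0}\F_0$. Then $\del_{\alpha,0}v=e_\alpha\circ v_x$. The series $v,v_x-\one,v_{xx},\dots$ are formal coordinates on the space of all $T_d$, so we may view each $\F_g$ as a function of the jets $v^{(m)}=\del_x^mv$. The locus $v=0$ is the locus $T_0=0$. Put
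\[
w_\alpha=v_\alpha+\sum_{g\ge1}\varepsilon^{2g}\del_x\del_{\alpha,0}\F_g\,,\qquad L^\alpha_\beta=\sum_{m\ge0}\frac{\del w^\alpha}{\del v^{\beta,(m)}}\del_x^m\,.
\]

\begin{definition}[\cite{DZ01,BPS12a}]
The \emph{bracket} of $\Omega$ is the operator
\[
P=L\,\eta^{-1}\del_x\,L^*=\eta^{-1}\del_x+\sum_{g\ge1}\varepsilon^{2g}P_g\,,
\]
with coefficients written in the jets of $w$. It is \emph{constant} if these coefficients do not depend on $w,w_x,w_{xx},\dots$.
\end{definition}

\begin{theorem}[\cite{BPS12a,BPS12b}]\label{thm:BPS}
If $\Omega$ is semisimple, the coefficient of $\del_x^m$ in $P_g$ is a polynomial in $w_x,w_{xx},\dots$, with coefficients power series in $w$, and each of its monomials contains exactly $2g+1-m$ derivatives.
\end{theorem}

So for a constant bracket, $P_g$ is a constant matrix times $\del_x^{2g+1}$.

The bracket of a direct sum is block diagonal, each block being the bracket of a summand in its own fields. Rescaling multiplies $P$ and $\varepsilon^2$ by $\kappa^{-2}$. Passing to $\Omega^{[\mu]}$ substitutes $(\mu w,\mu\varepsilon^2)$ for $(w,\varepsilon^2)$. Finally, by the ancestor-descendant relation \cite{KM98}, cf.\ \cite{BPS12a}, a shift replaces $\F_g(v,v_x,\dots)$ by $\F_g(\tau+v,v_x,\dots)$ for $g\ge1$, up to a constant if $g=1$. Hence it replaces $P(w)$ by $P(\tau+w)$. All four operations therefore preserve constancy.

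\subsection{Canonical coordinates and reconstruction}

Let $\Omega$ be semisimple. There are canonical coordinates $u_1,\dots,u_N$, centred at the origin, such that the $\del_i=\del/\del u_i$ are the idempotents of $\circ$, see \cite{Dub96}. Then $\one=\sum_i\del_i$ and $\eta=\sum_i\eta_i\,du_i^2$, with $\eta_i$ invertible. For $i\ne j$, define
\begin{equation}\label{eq:H}
\Delta_i=\frac1{\eta_i}\,,\qquad H_{ij}=\frac{\del_j\eta_i}{2\eta_i\eta_j}\,,\qquad S_i=\sum_{k\ne i}\eta_kH_{ik}\,.
\end{equation}
The usual rotation coefficients are $\sqrt{\eta_i\eta_j}\,H_{ij}$. The Darboux-Egoroff equations state that $H_{ij}=H_{ji}$, that $\one$ annihilates all $\eta_i$ and $H_{ij}$, and that for distinct $i,j,k$
\begin{equation}\label{eq:DE}
\del_kH_{ij}=\eta_k\big(H_{ik}H_{jk}-H_{ij}H_{ik}-H_{ij}H_{jk}\big)\,.
\end{equation}
In particular $\del_i\eta_i=-2\eta_iS_i$. The Christoffel symbols with three distinct indices vanish, and the others are
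\begin{equation}\label{eq:Gamma}
\Gamma^i_{ij}=\eta_jH_{ij}\,,\qquad\Gamma^j_{ii}=-\eta_iH_{ij}\,,\qquad\Gamma^i_{ii}=-S_i\qquad(i\ne j)\,.
\end{equation}

The next theorem is formal in the base point. A convenient account without Euler field is \cite{Jan18}.

\begin{theorem}[\cite{Giv01,Tel12}]\label{thm:GT}
A semisimple CohFT and its shifts are obtained from their degree zero parts by the action of a unique symplectic series $R(z)=\mathrm{Id}+R_1z+\dotsb$. In the frame $\del_i/\sqrt{\eta_i}$ it satisfies
\begin{equation}\label{eq:R}
[R,d\mathbf u]+z\,(dR+\Theta R)=0\,,\qquad\mathbf u=\operatorname{diag}(u_1,\dots,u_N)\,,
\end{equation}
where $\Theta$ is the Levi-Civita connection matrix. This equation determines $R$ up to right multiplication by the exponential of a constant diagonal series that is odd in $z$.
\end{theorem}

The action is a sum over stable graphs with vertices coloured by $1,\dots,N$, see \cite{PPZ15}. In the basis of idempotents, a vertex of genus $g$ and colour $i$ carries $\Delta_i^{g-1}$. The legs carry $R^{-1}(\psi)$, the edges carry series in $\psi$-classes, and a vertex may have further, forgotten, legs carrying multiples of $\psi^2$.

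\begin{corollary}\label{cor:GT}
Let $\Omega$ be a semisimple CohFT.
\begin{enumerate}[(a)]
\item If $\emptyset\ne I\subsetneq\{1,\dots,N\}$ and $H_{ij}=0$ for all $i\in I$, $j\notin I$, then $\Omega$ is decomposable.
\item Any CohFT with the same Frobenius manifold as $\Omega$ is given by the graph sum of $\Omega$ with an extra factor $\exp(\sum_lc_{l,i}\ch_{2l-1})$ at each vertex of colour $i$. The constants $c_{l,i}$ are the same for all shifts.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), $\Theta$ is block diagonal. By \eqref{eq:R} and induction, so is every $R_k$, and the graph sum splits. For (b), Mumford's formula \cite{Mum83} identifies the action of the diagonal factor in Theorem~\ref{thm:GT} with multiplication by such exponentials.
\end{proof}

In genus one we have, by \cite{DW90} and \cite{Giv98}, see also \cite{DZ98,Jan18},
\begin{equation}\label{eq:F1}
\F_1=\frac1{24}\sum_i\log u_{i,x}+G(v)\,,\qquad24\,dG=\sum_i\Big(\rho_i\,du_i-\frac12\,d\log\eta_i\Big)\,,
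\end{equation}
where the functions $\rho_i$ satisfy
\begin{equation}\label{eq:rho}
\del_j\rho_i=12\,\eta_i\eta_jH_{ij}^2\quad(i\ne j)\,,\qquad\one(\rho_i)=0\,.
\end{equation}

We also need some facts on Hodge classes. In genus $g$, $\ch_{2l-1}=0$ for $l>g$, and $\ch_{2g-1}$ is a non-zero multiple of $\lambda_g\lambda_{g-1}$, so it squares to zero \cite{Mum83}. Faber's formula \cite{Fab99}, proved in \cite{GeP98,LX09}, gives
\begin{equation}\label{eq:Faber}
C_g\coloneqq\int_{\Mb_{g,1}}\psi_1^{g-1}\ch_{2g-1}\ne0\,,\qquad\int_{\Mb_{g,2}}\psi_1^2\psi_2^{g-2}\ch_{2g-1}=\frac{(2g-1)(2g-3)}3\,C_g\,,
\end{equation}
the first for $g\ge1$ and the second for $g\ge3$.

\subsection{Triple Hodge classes, spin classes, and orbifold lines}

In rank one, the classification is known.

\begin{theorem}[\cite{BCMS26}]\label{thm:rank1}
A CohFT of rank one with $\eta(\one,\one)=1$ has a constant bracket if and only if it equals $\Lambda(p_1)\Lambda(p_2)\Lambda(p_3)$ with $p_1p_2+p_1p_3+p_2p_3=0$.
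\end{theorem}

Witten's $r$-spin class \cite{Wit93} is a CohFT with basis $e_0=\one,e_1,\dots,e_{r-2}$. With $|e_\alpha|=\frac\alpha r$ and $\delta=\frac{r-2}r$, the class $\Omega_{g,n}(e_{\alpha_1},\dots,e_{\alpha_n})$ has complex degree
\begin{equation}\label{eq:deg}
(g-1)\delta+\sum_i|e_{\alpha_i}|\,.
\end{equation}
Its Frobenius manifold is that of the $A_{r-1}$ singularity. Its shifts are polynomial in $\tau$ and generically semisimple, see \cite{PPZ15}.

For $a,b\in\{1,2\}$, let $\PP[a,b]$ be the projective line with isotropy $\Z_a$ at $0$, $\Z_b$ at $\infty$, and none elsewhere. Let a one-dimensional torus act with weight $\nu$ on the tangent line of the coarse curve at $0$. The equivariant Gromov-Witten classes \cite{AGV08}, with maps of degree $d$ weighted by $q^d$, form a CohFT over $\C[\nu,q]$. We write its vectors as
\[
t_0\one+s\,h+t_+\phi_++t_-\phi_-\,.
\]
Here $h$ is the lift of the point class that restricts to $\frac\nu2$ at $0$ and to $-\frac\nu2$ at $\infty$. The $\phi_\pm$ are the twisted sectors at $0$ and $\infty$, and are omitted if the isotropy is trivial. The non-zero pairings are $\eta(\one,h)=1$ and $\eta(\phi_\pm,\phi_\pm)=\frac12$. Give $\nu$ weight $1$ and $q$ weight $\frac1a+\frac1b$. By the virtual dimension formula, cohomological degree and weight add up to \eqref{eq:deg}, with $\delta=1$, $|\one|=0$, $|h|=1$, and $|\phi_\pm|=\frac12$.

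For $q=0$ and $\nu\ne0$, localisation \cite{GrP99} splits this theory into the equivariant theories of $[\C/\Z_a]$ and $[\C/\Z_b]$, with parameters $\nu$ and $-\nu$. Their coordinates are $(\xi_+,t_+)$ and $(\xi_-,t_-)$, where
\begin{equation}\label{eq:xi}
\xi_\pm=t_0\pm\tfrac12\nu s\,.
\end{equation}

\begin{definition}\label{def:model}
A \emph{model theory} is a rescaling of a shift, to a semisimple point, of one of the following seven CohFTs:
\begin{center}
\begin{tabular}{c|c|l}
rank & Witten class & equivariant Gromov-Witten theory\\\hline
$2$ & $3$-spin & $[\C/\Z_2]$ and $\PP[1,1]=\PP^1$\\
$3$ & $4$-spin & $\PP[2,1]$\\
$4$ & $5$-spin & $\PP[2,2]$
\end{tabular}
\end{center}
Here $q=1$, and $\nu\in\C$ is arbitrary, except that $\nu\ne0$ for $[\C/\Z_2]$.
\end{definition}

All these shifts exist. A shift in $t_0$ does nothing, a shift in $s$ multiplies $q$ by $e^s$, and shifts in $t_\pm$ are finite sums by \eqref{eq:deg}. We can now state our main result.

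\begin{theorem}\label{thm:main}
A semisimple CohFT has a constant bracket if and only if it is isomorphic to a direct sum of model theories and of rescaled triple Hodge classes $\Lambda(p_1)\Lambda(p_2)\Lambda(p_3)$ with $p_1p_2+p_1p_3+p_2p_3=0$.

Moreover, if a semisimple CohFT of rank at least two is indecomposable and the coefficient of $\varepsilon^2\del_x^3$ in its bracket is constant, then its Frobenius manifold and $dG$ are those of a model theory.
\end{theorem}

The proof is completed in Section~\ref{sec:higher}.

\begin{example}
Take $\PP[2,1]$ with $\nu=0$. Here
\[
F=\tfrac12t_0^2s+\tfrac14t_0t_+^2-\tfrac1{96}t_+^4+t_+e^s\,,\qquad G=-\tfrac1{24}s\,.
\]
In the notation of Proposition~\ref{prop:B} below, $U=3t_0-\frac14t_+^2$ and $B=-\frac12dt_+^2-\eta$. This tensor is constant, and the non-zero entries of the bracket to this order are
\[
P^{t_0s}=P^{st_0}=\del_x-\frac{\varepsilon^2}{12}\del_x^3+O(\varepsilon^4)\,,\qquad P^{t_+t_+}=2\del_x-\frac{\varepsilon^2}3\del_x^3+O(\varepsilon^4)\,.
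\]
\end{example}

\section{Classification of constant brackets}\label{sec:proof}

In this section, we first prove that the model theories have constant brackets, and then that there are no other indecomposable examples of rank above one.

\subsection{Constancy for the model theories}\label{sec:exist}

\begin{lemma}\label{lem:weight}
Let $\Omega$ be a CohFT over a polynomial ring in weighted parameters, with $\eta$ independent of the parameters, which is semisimple for generic values of them. Suppose that $|\one|=0$ and that cohomological degree and weight add up to \eqref{eq:deg}. Give $w^\alpha$ and all its $x$-derivatives the weight $1-|e_\alpha|$. Then the coefficients of $P_g^{\alpha\beta}$ are differential polynomials over the ring of parameters, of weight
\[
\delta-|e_\alpha|-|e_\beta|-g(1-\delta)\,.
\]
\end{lemma}

\begin{proof}
The Taylor coefficients of $P$ in $w,w_x-\one,w_{xx},\dots$ are polynomials in the parameters. Theorem~\ref{thm:BPS} is a set of linear relations among them. These hold generically, hence identically.

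Let the parameters have degree equal to their weight, and set $\deg T_d^\alpha=1-|e_\alpha|-d$ and $\deg\varepsilon^2=3-\delta$. By \eqref{eq:deg}, $\sum_g\varepsilon^{2g}\F_g$ has degree $3-\delta$. So $\deg\del_x=-1$, $\deg w^\alpha=1-|e_\alpha|$, and $P^{\alpha\beta}$ has degree $\delta-|e_\alpha|-|e_\beta|-1$. In each term of $\varepsilon^{2g}P_g$, the power of $\varepsilon$ and the $2g+1$ derivatives contribute $g(1-\delta)-1$ to the degree. The remainder is the weight.
\end{proof}

The $r$-spin and non-equivariant $\PP^1$ cases of the next statement are known \cite{BG16,DZ04,BR16}.

\begin{proposition}\label{prop:exist}
Every model theory has a constant bracket.
\end{proposition}

\begin{proof}
For the $r$-spin class, apply Lemma~\ref{lem:weight} to the family of all shifts, where $\tau^\alpha$ has weight $1-|e_\alpha|$. For $g\ge1$ and $r\le5$, the coefficients of $P_g$ have weight at most $\frac{r-2-2g}r<\frac2r$. The parameters have positive weight and every field has weight at least $\frac2r$, so no field occurs.

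Now consider $\PP[a,b]$ over $\C[\nu,q]$, and label the fields by $t_0,s,t_\pm$. Their weights are $1,0,\frac12$. By Lemma~\ref{lem:weight}, $P^{\alpha\beta}$ has weight $1-|e_\alpha|-|e_\beta|$ in every genus. As no variable has negative weight,
\begin{equation}\label{eq:vanish}
P^{ss}=0\,,\qquad P^{st_\pm}=0\,,\qquad P^{t_\pm t_\pm}\text{ depends only on the jets of }s\,.
\end{equation}

We claim that $P$ does not depend on $q$. All entries have weight at most $1$, and $q$ has larger weight unless $a=b=2$. In that case $q$ could only occur in $P^{t_0t_0}$, multiplied by a function of the jets of $s$. But a map of degree $d$ has a number of $\phi_+$-markings congruent to $d$ modulo $2$, as one sees by pulling back the square root of $\mathcal O(0)$. So $P^{t_0t_0}$ is invariant under $(t_+,q)\mapsto(-t_+,-q)$, which excludes such a term.

We may therefore compute $P$ at $q=0$. For $\nu\ne0$, it then consists of two blocks $P_+$ and $P_-$, where $P_\pm$ depends only on the jets of $\xi_\pm$ and $t_\pm$. By \eqref{eq:xi} we have $s=(\xi_+-\xi_-)/\nu$, so \eqref{eq:vanish} gives
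\begin{equation}\label{eq:blocks}
P_+^{\xi_+\xi_+}+P_-^{\xi_-\xi_-}=0\,,\qquad P_\pm^{\xi_\pm t_\pm}=0\,.
\end{equation}
The two terms of the first equation depend on disjoint sets of variables, so both are constant. The entry $P^{t_\pm t_\pm}$ is a function of the jets of $s$ alone, and also a function of the jets of $\xi_\pm,t_\pm$ alone. Since $s,\xi_\pm,t_\pm$ are linearly independent, it is constant too.

Hence $P_+$ and $P_-$ are constant, which covers $[\C/\Z_2]$. So $P$ is constant for $\nu\ne0$, and by polynomiality also for $\nu=0$. Shifts and rescalings preserve this.
\end{proof}

\subsection{The bracket in genus one}\label{sec:genus1}

For a function $\Phi$ of the jets of $v$, define
\[
(\ell_\Phi)_{\alpha\beta}=\sum_m\frac{\del(\del_{\alpha,0}\Phi)}{\del v^{\beta,(m)}}\del_x^m\,,\qquad K_\Phi=\ell_\Phi-\ell_\Phi^*\,.
\]
The operator $K_\Phi$ is the Helmholtz operator, or exterior derivative, of the variational one-form
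\[
\theta_\Phi=\int(\del_{\alpha,0}\Phi)\,\delta v^\alpha\,dx\,.
\]
So exact summands of $\theta_\Phi$ do not contribute to it, and its vanishing may be tested in any coordinates on the Frobenius manifold.

\begin{lemma}\label{lem:K}
With indices lowered, $P_1=\del_xK_{\F_1}\del_x$. If two CohFTs $\Omega,\Omega'$ on $(V,\eta,\one)$ have $\F_g=\F_g'$ for $g<k$, where $k\ge1$, then $P_k'-P_k=\del_xK_\Phi\del_x$ with $\Phi=\F_k'-\F_k$.
\end{lemma}

\begin{proof}
We have $L'-L=\varepsilon^{2k}\del_x\ell_\Phi+O(\varepsilon^{2k+2})$ and $(\del_x\ell_\Phi)^*=-\ell_\Phi^*\del_x$. This gives the second formula in terms of $v$. Rewriting in $w'$ rather than $w$ has no effect at order $\varepsilon^{2k}$, since $w'-w=O(\varepsilon^{2k})$ and the leading term of $P$ is constant. The first formula follows in the same way from $L=\mathrm{Id}+\varepsilon^2\del_x\ell_{\F_1}+O(\varepsilon^4)$.
\end{proof}

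For homogeneous theories, the genus one bracket was computed in \cite{DZ98}. We only need its leading coefficient.

\begin{proposition}\label{prop:B}
Let $\Omega$ be semisimple and $U=\sum_iu_i$. With indices lowered, the coefficient of $\del_x^3$ in $P_1$ is $\frac1{12}B$, where
\[
B(X,Y)=\nabla^2U(X,Y)+24\,dG(X\circ Y)\,.
\]
In canonical coordinates, $B_{ii}=\rho_i+2S_i$, and $B_{ij}=-(\eta_i+\eta_j)H_{ij}$ for $i\ne j$.
\end{proposition}

\begin{proof}
We have $\del_{\alpha,0}u_i=\frac{\del u_i}{\del v^\alpha}u_{i,x}$. So \eqref{eq:F1} gives
\[
24\,\theta_{\F_1}=\int\Big(B_{\alpha\beta}\,v^\beta_x\,\delta v^\alpha+\sum_i(\del_x\log u_{i,x})\,\delta u_i\Big)dx\,.
\]
The second summand is the variation of $-\sum_i\int u_{i,x}\log u_{i,x}\,dx$. As $B$ is symmetric, $K_{\F_1}$ is $\frac1{12}B\,\del_x$ plus an operator of order zero, and Lemma~\ref{lem:K} gives the first claim.

For the components, note that $(\nabla^2U)_{ij}=-\sum_k\Gamma^k_{ij}$. By \eqref{eq:Gamma}, this equals $-(\eta_i+\eta_j)H_{ij}$ for $i\ne j$, and $S_i+\eta_i\sum_{k\ne i}H_{ik}$ for $i=j$. The term with $G$ is diagonal, with entries $24\,\del_iG=\rho_i+S_i-\eta_i\sum_{k\ne i}H_{ik}$.
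\end{proof}

So the coefficient of $\varepsilon^2\del_x^3$ is constant if and only if $\nabla B=0$.

\begin{lemma}\label{lem:system}
Suppose that $\nabla B=0$. Then, for distinct indices,
\begin{gather}
\Delta_iH_{ij}H_{ik}+\Delta_jH_{ij}H_{jk}+\Delta_kH_{ik}H_{jk}=0\,,\label{eq:T}\\
\del_iH_{ij}=H_{ij}\Big(\eta_iH_{ij}\big(5+\frac{\eta_i}{\eta_j}\big)-\rho_i-2S_i\Big)\,.\label{eq:dH}
\end{gather}
The collection of series $\eta_i,H_{ij},\rho_i$ is determined by its value at the origin. If $\Omega$ is indecomposable, then $H_{ij}(0)\ne0$ for all $i\ne j$.
\end{lemma}

\begin{proof}
For distinct $i,j,k$, equation \eqref{eq:Gamma} gives
\[
(\nabla_kB)_{ij}=\del_kB_{ij}-\eta_k(H_{ik}+H_{jk})B_{ij}-\eta_iH_{ik}B_{jk}-\eta_jH_{jk}B_{ik}\,.
\]
By Proposition~\ref{prop:B}, \eqref{eq:H}, and \eqref{eq:DE}, this is $2\eta_i\eta_j\eta_k$ times the left-hand side of \eqref{eq:T}.

Next, $(\nabla_jB)_{ii}=0$ reads
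\[
\del_jB_{ii}=2\eta_jH_{ij}B_{ii}-2\eta_i(\eta_i+\eta_j)H_{ij}^2\,.
\]
On the other hand, $\del_jS_i=-\frac12\del_i\del_j\log\eta_i=-\del_i(\eta_jH_{ij})$. Together with \eqref{eq:rho}, this gives
\[
\del_jB_{ii}=8\eta_i\eta_jH_{ij}^2-2\eta_j\del_iH_{ij}\,.
\]
Comparing the two expressions proves \eqref{eq:dH}.

Equations \eqref{eq:H}, \eqref{eq:DE}, \eqref{eq:rho}, \eqref{eq:dH}, and invariance under $\one$ express all first derivatives of $\eta_i,H_{ij},\rho_i$ as polynomials in these series and the $\eta_i^{-1}$. So all Taylor coefficients are determined by the constant terms.

Finally, write $i\sim j$ if $i=j$ or $H_{ij}(0)\ne0$. By \eqref{eq:T}, this is an equivalence relation. Let $I$ be a class, and let $J$ be the ideal generated by the $H_{ij}$ with $i\in I$ and $j\notin I$. Its elements vanish at the origin, and by \eqref{eq:DE} and \eqref{eq:dH} it is stable under every $\del_k$. Hence $J=0$. If $\Omega$ is indecomposable, Corollary~\ref{cor:GT}(a) shows that $I$ is the only class.
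\end{proof}

In the indecomposable case, we may therefore introduce the invertible series
\[
m_{ij}=\frac{\eta_i\eta_j}{H_{ij}}\,.
\]
Equation \eqref{eq:T} becomes the three-term relation
\begin{equation}\label{eq:triangle}
m_{ij}+m_{jk}+m_{ik}=0\qquad(i,j,k\text{ distinct})\,.
\end{equation}
We also write $\sigma=\eta(\one,\one)=\sum_i\eta_i$, which is a constant.

\begin{proposition}\label{prop:rank}
Let $\Omega$ be semisimple and indecomposable of rank $N\ge2$, with $\nabla B=0$. Then $N\le4$, and the following hold.
\begin{enumerate}[(a)]
\item If $N\in\{3,4\}$, then $\sigma=0$, and the $\rho_i$ are universal rational functions of the $\eta_j$ and $m_{jk}$.
\item If $N=2$, then $\sigma=0$ or $m_{12}$ is constant, and the $\rho_i$ are universal rational functions of $\eta_1$, $\eta_2$, $m_{12}$, and $\del_1m_{12}$.
\end{enumerate}
The denominators of these functions are products of the $m_{jk}$.
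\end{proposition}

\begin{proof}
Take four distinct indices. Adding \eqref{eq:triangle} for $ijk$ and $ijl$, and subtracting it for $ikl$ and $jkl$, gives $m_{ij}=m_{kl}$. If $N\ge5$, then $m_{12}$, $m_{13}$, and $m_{23}$ all equal $m_{45}$. Then $3m_{45}=0$, which is impossible. So $N\le4$.

Put $A_{ij}=\eta_i^2(\eta_i+3\eta_j)/m_{ij}$, so that $A_{ij}+A_{ji}=(\eta_i+\eta_j)^3/m_{ij}$. Equation \eqref{eq:dH} becomes the first equation below. Equation \eqref{eq:DE}, simplified by \eqref{eq:triangle}, becomes the second:
\begin{equation}\label{eq:dm}
\del_i\log m_{ij}=\rho_i-A_{ij}\,,\qquad\del_k\log m_{ij}=A_{ki}+A_{kj}\quad(k\ne i,j)\,.
\end{equation}
Since $\one$ annihilates $m_{ij}$, we get
\begin{equation}\label{eq:unit}
\rho_i+\rho_j+\sum_{k\ne i,j}(A_{ki}+A_{kj})=A_{ij}+A_{ji}=\frac{(\eta_i+\eta_j)^3}{m_{ij}}\,.
\end{equation}
For $N\ge3$, these equations determine the $\rho_i$. For $N=2$, they are determined by \eqref{eq:dm} and $\del_2m_{12}=-\del_1m_{12}$. It remains to prove the claims on $\sigma$.

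Let $N=4$. For $\{i,j,k\}=\{1,2,3\}$ we have $m_{ij}+m_{ik}=-m_{jk}=-m_{i4}$. Hence
\[
0=\del_4(m_{12}+m_{13}+m_{23})=-\sum_{i=1}^3A_{4i}m_{i4}=-3\eta_4^2\sigma\,.
\]

Let $N=3$ and $\{i,j,k\}=\{1,2,3\}$. Summing \eqref{eq:unit} over the three pairs gives $\rho_1+\rho_2+\rho_3=0$. So \eqref{eq:unit} reads
\[
(A_{ki}+A_{kj}-\rho_k)\,m_{ij}=(\sigma-\eta_k)^3\,.
\]
Applying $\del_k$ to \eqref{eq:triangle} shows that the left-hand side also equals $A_{ki}m_{ik}+A_{kj}m_{jk}=\eta_k^2(3\sigma-\eta_k)$. Therefore $\sigma^2(\sigma-3\eta_k)=0$. As $H_{ik}\ne0$, the series $\eta_k$ is not constant, so $\sigma=0$.

Let $N=2$. Then $(\rho_1+\rho_2)m_{12}=\sigma^3$ by \eqref{eq:unit}, and $\rho_1+\rho_2$ is constant by \eqref{eq:rho}. If $\sigma\ne0$, it follows that $m_{12}$ is constant.
\end{proof}

\subsection{Rational spectral curves}\label{sec:curves}

We now show that all initial values allowed by Proposition~\ref{prop:rank} occur for a model theory. For this, we describe the models by a function $W$ and a one-form $\omega$ on the projective line:
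\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l}
theory & $W$ & $\omega$\\\hline
$r$-spin & $z^r+a_{r-2}z^{r-2}+\dots+a_0$ & $\kappa\,dz$\\
$[\C/\Z_2]$ & $z^2+t_+z+t_0-\nu\log z$ & $\kappa\,dz/z$\\
$\PP[1,1]$ & $z+t_0+e^sz^{-1}-\nu(\log z-\frac s2)$ & $\kappa\,dz/z$\\
$\PP[2,1]$ & $z^2+t_+z+t_0+e^sz^{-1}-\nu(\log z-\frac s2)$ & $\kappa\,dz/z$\\
$\PP[2,2]$ & $z^2+t_+z+t_0+t_-e^sz^{-1}+e^{2s}z^{-2}-\nu(\log z-\frac s2)$ & $\kappa\,dz/z$
\end{tabular}
\end{center}
Descriptions of this kind go back to \cite{Dub96,MT08}, and to \cite{MT11} in the equivariant setting.

\begin{lemma}\label{lem:LG}
As $\kappa$ runs through $\C^\times$, the Frobenius manifolds of the rescalings of these theories are the spaces of functions $W$ in the table, with $\nu$ fixed and
\begin{equation}\label{eq:res}
\eta(X\circ Y,Z)=\sum_{dW=0}\Res X(W)\,Y(W)\,Z(W)\,\frac{\omega^2}{dW}\,.
\end{equation}
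\end{lemma}

\begin{proof}
For the $r$-spin class, this is the definition of the $A_{r-1}$ Frobenius manifold. For $\PP[a,b]$ we may take $\kappa=1$, and we claim that, up to terms of degree at most two,
\[
F=\frac{t_0^2s}2+\frac{\nu^2s^3}{24}+\sum_\pm\Big(\frac{\xi_\pm t_\pm^2}4-\frac{t_\pm^4}{96}\Big)+
\begin{cases}e^s&\text{for }\PP[1,1]\,,\\t_+e^s&\text{for }\PP[2,1]\,,\\t_+t_-e^s+\frac12e^{2s}&\text{for }\PP[2,2]\,.\end{cases}
\]
For $\nu=0$, these are the potentials given by the mirror theorem of \cite{MT08}. In general, $F$ has weight $2$, so in a term divisible by $\nu$ the remaining factors have weight at most $1$. As in the proof of Proposition~\ref{prop:exist}, such a term cannot contain $q$. By the string and divisor equations, a term without $q$ and with at least four variables involves only the $t_\pm$, and these factors already have weight at least $2$. So $\nu$ only enters through the classical cubic terms, which are as displayed.

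Expanding the integrand of \eqref{eq:res} at $z=0$ and $z=\infty$ gives the third derivatives of these potentials. For $[\C/\Z_2]$ it gives those of $\frac1{6\nu}t_0^3+\frac14t_0t_+^2-\frac1{96}t_+^4$. This is the summand at $0$ of the degree zero part of $F$, with $\xi_+$ renamed $t_0$.
\end{proof}

The semisimple points are those where the zeroes $z_1,\dots,z_N$ of $dW$ are distinct. By \eqref{eq:res}, the critical values are canonical coordinates there, up to additive constants. The second formula of the next lemma is a case of Rauch's variational formula.

\begin{lemma}\label{lem:Rauch}
Write $\omega=dz/Q(z)$. At a semisimple point,
\begin{equation}\label{eq:Rauch}
\eta_i=\Res_{z=z_i}\frac{\omega^2}{dW}\,,\qquad H_{ij}=\frac{Q(z_i)Q(z_j)}{(z_i-z_j)^2}\,.
\end{equation}
Both expressions are invariant under M\"obius changes of the coordinate $z$.
\end{lemma}

\begin{proof}
The first formula follows from \eqref{eq:res}. With $D=Q\,\del_z$, it says that $\Delta_i=D^2W(z_i)$. In each family, the functions $X(W)$ form a space of Laurent polynomials that contains $DW/(z-z_j)$. Since $\del_jW(z_i)=\delta_{ij}$, we get
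\[
\del_jW=f\,DW\,,\qquad f=\frac{\eta_jQ(z_j)}{z-z_j}\,.
\]
For $i\ne j$, differentiating $DW(z_i)=0$ gives $\del_jz_i=-Q(z_i)f(z_i)$. Hence
\[
\del_j\Delta_i=\big(D^2(f\,DW)-f\,D^3W\big)(z_i)=2\Delta_i\,Df(z_i)\,.
\]
By \eqref{eq:H}, the left-hand side is $-2\Delta_i\eta_jH_{ij}$, which proves the second formula. It is the ratio of the M\"obius invariant form $\frac{dz\,dz'}{(z-z')^2}$ to $\omega(z)\omega(z')$, evaluated at $(z_i,z_j)$.
\end{proof}

\begin{proposition}\label{prop:Frob}
Let $\Omega$ be semisimple and indecomposable of rank $N\ge2$, with $\nabla B=0$. Then the Frobenius manifold of $\Omega$ is isomorphic to that of a model theory, by an isomorphism that preserves $dG$.
\end{proposition}

\begin{proof}
The model theories have $\nabla B=0$ by Proposition~\ref{prop:exist}, and are indecomposable since $H_{ij}\ne0$ in \eqref{eq:Rauch}. So Lemma~\ref{lem:system} and Proposition~\ref{prop:rank} apply to them as well as to $\Omega$. It is therefore enough to find a model theory with the same values at the origin of all $\eta_i$ and $m_{ij}$, and of $\del_1m_{12}$ if $N=2$. Indeed, the series $\eta_i$ and $\rho_i$ then agree, and these determine the Frobenius manifold and $dG$. In the rest of the proof, $\eta_i$, $m_{ij}$, and $\del_1m_{12}$ denote the values for $\Omega$ at the origin.

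\emph{Case 1: $N\in\{3,4\}$, or $N=2$ and $\del_1m_{12}=0$.} We first find distinct $z_1,\dots,z_N\in\C$ and $c\in\C^\times$ such that
\begin{equation}\label{eq:mz}
m_{ij}=\frac{z_{ij}^2}{c^2\,\Pi'(z_i)\Pi'(z_j)}\,,\qquad\text{where }z_{ij}=z_i-z_j\,,\quad\Pi(z)=\prod_i(z-z_i)\,.
\end{equation}
For $N=2$, the right-hand side is $-c^{-2}$, so there is nothing to check. For $N=4$, it takes equal values on complementary pairs, and its values on the pairs $12,13,23$ are in the ratio
\[
z_{12}z_{34}:-z_{13}z_{24}:z_{14}z_{23}\,.
\]
For $N=3$, the ratio is $z_{12}:-z_{13}:z_{23}$. In both cases the three terms sum to zero, and every ratio of three non-zero numbers with sum zero occurs for suitable distinct points. By \eqref{eq:triangle}, we can thus satisfy \eqref{eq:mz}.

Now define
\[
Q(z)=c\,\Pi(z)\sum_i\frac{\eta_i}{z-z_i}\,,\qquad\omega=\frac{dz}{Q(z)}\,,\qquad dW=\frac{c\,\Pi(z)}{Q(z)^3}\,dz\,.
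\]
Then $Q(z_i)=c\,\eta_i\Pi'(z_i)\ne0$. So the expressions \eqref{eq:Rauch} take the prescribed values $\eta_i$ and $\eta_i\eta_j/m_{ij}$.

It remains to find this curve in the table. By Proposition~\ref{prop:rank}, $\deg Q\le2$ if $N=4$, and $\deg Q\le1$ otherwise. So $\omega$ has no zeroes and a polar divisor $E$ of degree two, which contains $\infty$ if $N<4$. The divisor of $dW$ is
\[
\sum_i[z_i]+(4-N)[\infty]-3E\,.
\]
If $E$ is a double point, we move it to $\infty$. Then $\omega=\kappa\,dz$, and $W$ is a polynomial of degree $N+1$. An affine change of $z$ brings it into the $(N+1)$-spin form. If $E$ consists of two points, then $dW$ has poles at them of orders $(3,3)$, $(3,2)$, or $(3,1)$, for $N=4,3,2$ respectively. We move them to $\infty$ and $0$, in this order. Then $\omega=\kappa\,dz/z$, and after scaling $z$ we obtain the form for $\PP[2,2]$, $\PP[2,1]$, or $[\C/\Z_2]$. By Lemma~\ref{lem:Rauch}, these changes of coordinate do not affect \eqref{eq:Rauch}.

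\emph{Case 2: $N=2$ and $\del_1m_{12}\ne0$.} Here $\eta_2=-\eta_1$ by Proposition~\ref{prop:rank}. For $\PP[1,1]$, the critical points satisfy $z_1+z_2=\nu$ and $z_1z_2=-e^s$, so they can be any two distinct non-zero numbers. For this model \eqref{eq:Rauch} gives
\[
\eta_1=-\eta_2=\frac{\kappa^2}{z_{12}}\,,\qquad m_{12}=-\frac{\kappa^6}{z_1z_2}=\kappa^6e^{-s}\,,\qquad\frac{\del_1m_{12}}{m_{12}}=-\del_1s=-\frac{\eta_1}{\kappa^2}\,,
\]
where the last step uses $\eta(\one,\cdot)=\kappa^2ds$. We solve the third equation for $\kappa$, and then the first two for $z_1$ and $z_2$.
\end{proof}

\subsection{Higher genera}\label{sec:higher}

By Corollary~\ref{cor:GT}(b), a Frobenius manifold still leaves $N$ free Hodge parameters in each genus. We show that constancy fixes all of them. The last case of the proof is a statement in rank one. It plays the role of the obstructions in \cite{BCMS26}, which were found there by means of the double ramification hierarchy.

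\begin{proposition}\label{prop:unique}
Let $\Omega$ and $\Omega'$ be semisimple CohFTs of rank $N\ge2$ with the same Frobenius manifold, and suppose that all $H_{ij}$ are invertible. If both brackets are constant, then $\Omega=\Omega'$.
\end{proposition}

\begin{proof}
Let $c_{l,i}$ be the constants of Corollary~\ref{cor:GT}(b), and suppose they do not all vanish. Let $k$ be minimal such that some $c_i\coloneqq c_{k,i}$ is non-zero. Then $\F_g=\F_g'$ for $g<k$. The difference $\Phi=\F_k'-\F_k$ is a sum over trees with one vertex of genus $k$, which carries $c_i\ch_{2k-1}$ if its colour is $i$. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:Kconst}
K_\Phi\text{ is a constant matrix times }\del_x^{2k-1}\,.
\end{equation}
In each of three cases, we deduce that all $c_i$ vanish, which is a contradiction.

\emph{The case $k=1$.} Since $\int_{\Mb_{1,1}}\ch_1=\frac1{24}$, we have $\rho_i'=\rho_i+c_i$. But both theories satisfy \eqref{eq:dH}, which determines $\rho_i$ from the Frobenius manifold. So $c_i=0$.

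\emph{The case $k=2$.} We first compute $\Phi$ at $T_0=0$. Every leg then carries a positive power of $\psi$, so a tree with a leaf of genus zero vanishes for dimension reasons. On the remaining one-vertex graph, $\ch_3$ has degree $\dim\Mb_2$. Hence there are no forgotten legs, and each leg carries exactly $T_1\psi$. Write $T_1=\sum_iT_1^i\del_i$. The dilaton equation gives
\[
\Phi=C\sum_i\frac{c_i\Delta_i}{(1-T_1^i)^2}\,,\qquad u_{i,x}=\frac1{1-T_1^i}\,,
\]
where $C=\int_{\Mb_2}\ch_3=\frac12C_2\ne0$. Applying this to all formal shifts, we find
\[
\Phi=C\sum_ic_i\Delta_iu_{i,x}^2
\]
as a function of the jets. The flow of a flat vector field $X=\sum_iX^i\del_i$ sends $u_i$ to $X^iu_{i,x}$, and $\del_xX^i=-\sum_{j,l}\Gamma^i_{jl}X^ju_{l,x}$. So $\theta_\Phi=C\int\sum_jE_j\,\delta u_j\,dx$, with
\[
E_j=2c_j\Delta_ju_{j,x}u_{j,xx}+\sum_ic_iu_{i,x}^2\Big((\del_j\Delta_i)\,u_{j,x}-2\Delta_i\sum_l\Gamma^i_{jl}u_{l,x}\Big)\,.
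\]
Thus $K_\Phi$ has order at most two, and \eqref{eq:Kconst} forces $K_\Phi=0$. For $i\ne j$, the coefficient of $\del_x$ in the $(j,i)$ entry of the Helmholtz operator of $(E_1,\dots,E_N)$ is
\[
\frac{\del E_j}{\del u_{i,x}}+\frac{\del E_i}{\del u_{j,x}}\,.
\]
At $u_{l,x}=\delta_{li}$, this equals $-6c_i\Delta_i\Gamma^i_{ij}-2c_i\Delta_i\Gamma^i_{ij}=-8c_i\Delta_i\eta_jH_{ij}$. Hence $c_i=0$.

\emph{The case $k\ge3$.} For $\mu\ne0$, the theories $\Omega^{[\mu]}$ and $\Omega'^{[\mu]}$ also have constant brackets. Their graph sums are obtained by replacing $R(z)$ by $R(\mu z)$ and $c_i$ by $\mu^{2k-1}c_i$. After division by $\mu^{2k-1}$, the corresponding operator $K$ has Taylor coefficients polynomial in $\mu$. So \eqref{eq:Kconst} still holds at $\mu=0$.

At $\mu=0$ we have $R=\mathrm{Id}$, the $u_i$ are flat coordinates, and $\Phi$ becomes $\sum_ic_i\Delta_i(0)^{k-1}f(u_i)$. Here
\[
f=\sum_n\frac1{n!}\int_{\Mb_{k,n}}\ch_{2k-1}\prod_{j=1}^nT(\psi_j)
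\]
is written in the jets of the field $v$ of the trivial theory of rank one. It now suffices to show that $K_f$ is not constant.

By the string and dilaton equations, $f$ does not depend on $v$ itself and is homogeneous of degree $2k-2$ in the number of derivatives. We may thus compute it at $T_0=T_1=0$, where $v_x=1$. There, only monomials $\prod_jT_{d_j}$ with $\sum_j(d_j-1)=k-2$ occur, so $f$ involves no derivatives beyond $v^{(k-1)}$. The equation $v=\sum_dT_dv^d/d!$ gives, for $m\ge2$,
\[
v^{(m)}=T_m+\frac12\sum_{\substack{a+b=m+1\\a,b\ge2}}\binom{m+1}aT_aT_b+O(T^3)\,.
\]
Combining this with \eqref{eq:Faber}, we obtain
\[
\frac{\del f}{\del v^{(k-1)}}=C_kv_x^{k-1}\,,\qquad\frac{\del f}{\del v^{(k-2)}}=C_k\Big(\frac{(2k-1)(2k-3)}3-\binom k2\Big)v_x^{k-2}v_{xx}\,,
\]
the second for $k\ge4$. The number in brackets is $\frac16(5k-3)(k-2)$. As $\ell_f$ is the linearisation of $\del_xf$, it has order $k$ and leading coefficient $C_kv_x^{k-1}$. For $k\ge4$, its next coefficient is
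\[
C_k\Big(k-1+\frac{(5k-3)(k-2)}6\Big)v_x^{k-2}v_{xx}\,.
\]
Therefore the leading term of $K_f=\ell_f-\ell_f^*$ is
\[
2C_k\,v_x^{k-1}\del_x^k\quad\text{for odd }k\,,\qquad\frac23k(k-2)\,C_k\,v_x^{k-2}v_{xx}\,\del_x^{k-1}\quad\text{for even }k\,.
\]
Neither is constant, so all $c_i$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:bracket}, a direct sum has a constant bracket if and only if its summands do. So the theories in the statement have constant brackets, by Theorem~\ref{thm:rank1} and Proposition~\ref{prop:exist}.

Conversely, let $\Omega$ be semisimple and indecomposable, with a constant bracket. If its rank is one, we rescale so that $\eta(\one,\one)=1$ and apply Theorem~\ref{thm:rank1}. Otherwise, $\nabla B=0$ by Proposition~\ref{prop:B}, and Proposition~\ref{prop:Frob} identifies the Frobenius manifold of $\Omega$ with that of a model theory. This identification preserves the metric and the origin, so it is linear in flat coordinates. Both theories have constant brackets, and all $H_{ij}$ are invertible by Lemma~\ref{lem:system}. So they coincide by Proposition~\ref{prop:unique}.

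The last statement of the theorem is Proposition~\ref{prop:Frob}, combined with Proposition~\ref{prop:B}.
\end{proof}

\end{document}
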